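\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}_\beta}
\newcommand{\ms}{\mathcal{S}}

\title{Short proofs of existence and bifurcation\\ for a doubly coupled Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the system
\[
-\Delta u+u=\mu_1u^3+\beta uv^2-\kappa v,\qquad
-\Delta v+v=\mu_2v^3+\beta u^2v-\kappa u\qquad\text{in }\R^N,\quad N=2,3,
\]
Tian and Zhang found regions of the $\kappa\beta$-plane with and without positive solutions. We prove their theorem in about a page, with one test function and two direct extremal problems. We then treat their bifurcation theorem by a change of unknowns which removes the linear coupling. The bifurcation points become the negative eigenvalues of one Schr\"odinger operator, and the sign of $u+v$ controls the signs of $u$ and $v$.
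\end{abstract}

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
-\Delta u+u=\mu_1u^3+\beta uv^2-\kappa v,\\
-\Delta v+v=\mu_2v^3+\beta u^2v-\kappa u,\\
u,v\in H^1(\R^N),
\end{array}\right.
\end{equation}
where $N=2,3$, $\mu_2\ge\mu_1>0$ and $\kappa,\beta\in\R$. It arises for standing waves in two-component condensates and in nonlinear optics. Tian and Zhang \cite{TZ} studied it with both couplings present. We have two aims:
\begin{enumerate}[(i)]
\item to prove their main theorem, on positive solutions, by direct arguments only;
\item to derive their bifurcation results for $\mu_1=\mu_2$ from the spectrum of a single operator.
\end{enumerate}

Write $|\cdot|_p$ and $\|\cdot\|$ for the norms of $L^p(\R^N)$ and $H^1(\R^N)$, and put $\h=H^1\times H^1$. A subscript $r$ indicates radial functions. For $z=(u,v)\in\h$ let
\[
Q(z)=\|u\|^2+\|v\|^2+2\kappa\int uv,\qquad
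F(z)=\int(\mu_1u^4+\mu_2v^4+2\beta u^2v^2),\qquad I=\frac Q2-\frac F4 .
\]
A solution is \emph{positive} if $u,v>0$. It is a \emph{ground state} if it minimizes $I$ on
\[
\M=\{z\in\h: Q(z)=F(z),\ u\ne0,\ v\ne0\}.
\]
The main theorem is the following.

\begin{theorem}[Tian and Zhang]\label{thm:ex}
Put $\bar\beta=-(\mu_1^2\mu_2)^{1/3}$.
\begin{enumerate}[(i)]
\item If $\kappa\le-1$ and $\beta\ge\bar\beta$, then \eqref{sys} has no positive solution.
\item If $-1<\kappa<0$ and $\beta>0$, then \eqref{sys} has a positive ground state.
\item If $\mu_1=\mu_2=1$, then a positive solution exists for $-1<\kappa\le0$, $\beta\in\R$, and for $\kappa>0$, $\beta>-1$.
\end{enumerate}
\end{theorem}

For $\kappa=-1$, part (i) is stated in \cite{TZ} only when $\beta>0$. The symmetry $(\kappa,u,v)\mapsto(-\kappa,u,-v)$ turns each result below into one on solutions of opposite signs.

\begin{remark}
In \cite{TZ}, part (i) is split into two cases, both resting on a Liouville theorem from \cite{DWW}. Part (ii) is a four-step Nehari manifold and Palais--Smale argument adapted from \cite{ACR}. For $\beta\le-1$, part (iii) appeals, with details omitted, to the global bifurcation analysis of \cite{BDW}. Ground states were later obtained in more general settings in \cite{LZ} and in \cite[Lemma 3.1]{PTWZ}, the latter by Ekeland's principle and concentration compactness.

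Section 2 uses none of these tools. Its ingredients are classical: a rescaled test function (see \cite{MP}), a constrained extremum among radial functions \cite{St}, and separate scaling of the two components. The last is a form of the two-constraint Nehari method of \cite{LW,Si}, and the conclusion of Lemma \ref{lem:zero} is known from \cite{Si}; see also \cite{Ma}.
\end{remark}

Now let $\mu_1=\mu_2=1$. The equation $-\Delta\omega+\omega=\omega^3$ has exactly one positive solution $\omega\in H^1_r$. It satisfies $\omega^2\le Ce^{-|x|}$ and is nondegenerate, that is, $-\Delta+1-3\omega^2$ is invertible on radial functions \cite{Kw}. For $\beta>-1$ it gives the synchronized solutions
\begin{equation}\label{T}
\T=\{(\kappa,u_\kappa,u_\kappa):\kappa>-1\},\qquad
u_\kappa(x)=\sqrt{\frac{1+\kappa}{1+\beta}}\;\omega(\sqrt{1+\kappa}\,x).
\end{equation}
A point of $\T$ is a \emph{bifurcation point} if it lies in the closure, in $\R\times\h_r$, of the solutions outside $\T$. The bifurcation is \emph{global} if the component of the point in this closure is unbounded or meets $\T$ again.

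Bifurcation in $\beta$ for $\kappa=0$ goes back to \cite{BDW}. Bifurcation in $\kappa$ was studied in \cite{TZ} and again in \cite{DTZ}; we have not been able to compare our arguments with those of the latter paper.

\begin{theorem}\label{thm:bif}
Let $\mu_1=\mu_2=1$ and $-1<\beta\le0$. Then $\T$ carries a finite number $m\ge1$ of bifurcation points, with parameters $-1<\kappa_1<\dots<\kappa_m<1$.
\begin{enumerate}[(a)]
\item As $\beta\to-1^+$, we have $m\to\infty$, and the $\h$-norm tends to infinity uniformly on $\T$.
\item Every bifurcation is global. More precisely, from the $l$-th point there emanates a connected set $\ms_l$ of radial solutions with $u+v>0$, which meets $\T$ nowhere else. Either $\ms_l$ is unbounded, or its closure meets an unbounded curve of solutions $(\kappa,u,-u)$, $u\neq0$, at some $\kappa\in(0,1)$.

If $(\kappa,u,v)\in\ms_l$ and $-1<\kappa\le0$, then $u,v>0$, unless $l=1$ and the point is $(0,\omega,0)$ or $(0,0,\omega)$.
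\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is worded differently from \cite{TZ} in two respects. First, the two exceptional points are not mentioned there, since $u\ne0$ and $v\ne0$ are required of a solution. The first branch cannot in general avoid them (Remark \ref{rem:exc}). Second, the branch in \cite{TZ} belongs to a truncated system, and is shown to solve \eqref{sys} only for $\kappa\le0$. Our $\ms_l$ solves \eqref{sys} throughout and is followed until $u+v$ vanishes; positivity is not claimed beyond that point. The truncated branch is recovered in Remark \ref{rem:trunc}.
\end{remark}

To prove Theorem \ref{thm:bif} we take $u+v$ and $u-v$ as unknowns. In \cite{TZ} this is done for the linearization only. For $\kappa=0$ the substitution is familiar, and the resulting map $\beta\mapsto(3-\beta)/(1+\beta)$ appears for instance in \cite{LMW}. Positive solutions of the transformed system were studied in \cite{BWW,BZZ}. Our labelling of branches by an eigenvalue index is a variant of the nodal counts in \cite{Ra,BDW}.

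Section 2 contains the whole proof of Theorem \ref{thm:ex}. Section 3 determines the bifurcation points, and Section 4 treats the branches.

\section{Existence and nonexistence of positive solutions}

Solutions of \eqref{sys} are smooth and tend to zero at infinity. Critical points of $I|_{\h_r}$ are solutions, because the equations are rotation invariant. The embedding $H^1_r\subset L^4$ is compact \cite{St}. If $\kappa\le0$ and $u,v\ge0$ solve \eqref{sys}, then $-\Delta u+(1+|\beta|v^2)u\ge0$, and $u\equiv0$ forces $\kappa v\equiv0$. The same holds with $u$ and $v$ exchanged. So the strong maximum principle gives:
\begin{itemize}
\item[(P)] For $\kappa\le0$, each component of a nonnegative solution is positive or identically zero. For $\kappa<0$, a nonzero nonnegative solution is positive.
\end{itemize}

\begin{lemma}\label{lem:non}
If $\kappa\le-1$ and $\beta\ge\bar\beta$, the only solution with $u,v\ge0$ is $(0,0)$.
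\end{lemma}

\begin{proof}
Put $U=u+v$ and $a=\mu_1^{1/3}\le b=\mu_2^{1/3}$. Since
\[
a^3u^3+b^3v^3\ge ab\,uv\,(au+bv)\ge-\bar\beta\,uvU,
\]
the sum of the equations gives $f:=-\Delta U\ge0$. With $g_R=e^{-|x|^2/R^2}$,
\[
\int fg_R=-\int U\Delta g_R\le C|U|_2R^{N/2-2}\to0\qquad(R\to\infty).
\]
As $g_R\uparrow1$, we get $f=0$. Hence $|\nabla U|_2^2=\int fU=0$, and $U=0$.
\end{proof}

\begin{lemma}\label{lem:neg}
If $-1<\kappa<0$, there is a positive solution for every $\beta\in\R$. For $\beta\ge0$ there is a positive ground state.
\end{lemma}

\begin{proof}
Here $\sqrt Q$ is an equivalent norm, and $F$ is weakly sequentially continuous on $\h_r$. So $F$ attains its maximum $S>0$ on $\{Q\le1\}\cap\h_r$ at some $z_0$. Taking absolute values preserves $F$ and does not increase $Q$, so we may assume $z_0\ge0$. By homogeneity $Q(z_0)=1$, and $F\le SQ^2$ on $\h_r$ with equality at $z_0$. Thus $F'(z_0)=2SQ'(z_0)$. This says that $z_0/\sqrt S$ is a solution. Its energy is $1/(4S)$, and it is positive by (P).

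Let $\beta\ge0$ and $z=(u,v)\in\M$, and let $z^*$ consist of the symmetric decreasing rearrangements of $|u|$ and $|v|$. Rearrangement preserves $L^p$ norms, does not increase $|\nabla u|_2$, and does not decrease $\int uv$ or $\int u^2v^2$ \cite{LL}. Hence
\[
Q(z)=F(z)\le F(z^*)\le SQ(z^*)^2\le SQ(z)^2,
\]
and $I(z)=Q(z)/4\ge1/(4S)$.
\end{proof}

For $\kappa=0$ the maximizer above may have a zero component, so we scale the components separately.

\begin{lemma}\label{lem:zero}
If $\kappa=0$ and $\beta\le0$, there is a positive solution.
\end{lemma}

\begin{proof}
For radial $u,v\ne0$ let $J(u,v)=\sup_{s,t>0}I(\sqrt s\,u,\sqrt t\,v)$. To compute $J$ we may normalize $\mu_1|u|_4^4=\mu_2|v|_4^4=1$. With $a=\|u\|^2$, $b=\|v\|^2$ and $\theta=|\beta|\int u^2v^2$,
\[
I(\sqrt s\,u,\sqrt t\,v)=\tfrac12(as+bt)-\tfrac14(s^2-2\theta st+t^2).
\]
If $\theta\ge1$, then $J=\infty$. If $\theta<1$, as happens for disjoint supports, the maximum point and the maximum are
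\begin{equation}\label{st}
(s,t)=\frac{(a+\theta b,\ b+\theta a)}{1-\theta^2},\qquad
J=\frac{a^2+2\theta ab+b^2}{4(1-\theta^2)}.
\end{equation}
By Sobolev's inequality, $a$ and $b$ are bounded away from zero. So a normalized minimizing sequence for $J$ is bounded, and its $\theta$ stays away from $1$. In a weak limit the normalization persists, $\theta$ converges, and $a,b$ do not increase. Hence $J$ has a minimizer $(u,v)$.

Take absolute values, and rescale the components so that the supremum is attained at $s=t=1$. By \eqref{st} the maximum point depends smoothly on nearby pairs, and the $s$- and $t$-derivatives vanish there. The chain rule gives $I'(u,v)=J'(u,v)=0$ on $\h_r$. Now apply (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Lemmas \ref{lem:non} and \ref{lem:neg} give (i) and (ii). For (iii), use \eqref{T} if $\beta>-1$, and Lemmas \ref{lem:neg} and \ref{lem:zero} if $\beta\le-1$.
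\end{proof}

\section{The transformed system and its bifurcation points}

From now on $\mu_1=\mu_2=1$, $-1<\beta\le0$, and all functions are radial. For $\kappa>-1$ set
\[
\gamma=\frac{3-\beta}{1+\beta}\ge3,\qquad c=\frac{1-\kappa}{1+\kappa},\qquad
(u,v)(x)=\sqrt{\frac{1+\kappa}{1+\beta}}\;(p+q,\ p-q)(\sqrt{1+\kappa}\,x).
\]
The map $(\kappa,u,v)\mapsto(c,p,q)$ is a homeomorphism of $(-1,\infty)\times\h_r$. Adding and subtracting the equations turns \eqref{sys} into
\begin{equation}\label{pq}
-\Delta p+p=(p^2+\gamma q^2)p,\qquad -\Delta q+cq=(q^2+\gamma p^2)q,
\end{equation}
and $\T$ into the line $\{(c,\omega,0)\}$. By nondegeneracy, a solution near this line but not on it has $q\ne0$.

\subsection{A fixed eigenvalue problem}

For $V\in L^2$, let $e_1(V)\le e_2(V)\le\dots\le0$ be the min-max values of $-\Delta-V$ on radial functions. We use the following textbook facts (see \cite[Chapter XIII]{RS}). The negative $e_j$ are exactly the negative eigenvalues. Each $e_j$ is continuous in $V\in L^2$, since $|\int Vz^2|\le C|V|_2\|z\|^2$. If $V$ is smooth and vanishes at infinity, the negative eigenvalues are simple by ODE uniqueness, their eigenfunctions decay exponentially, and the first has no zero.

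We also need an elementary inequality. If $z\in H^1_r$ vanishes for $|x|\le R$, where $R\ge1$, then $z(r)^2\le r|\nabla z|_2^2$ by Cauchy--Schwarz. Therefore
\begin{equation}\label{hardy}
\int e^{-|x|}z^2\le\varepsilon_R|\nabla z|_2^2,\qquad\text{where }\varepsilon_R\to0\text{ as }R\to\infty.
\end{equation}

\begin{lemma}\label{lem:count}
The operator $A=-\Delta-\gamma\omega^2$ has finitely many negative radial eigenvalues $-c_1<\dots<-c_m$. Moreover $c_1>1$, and $m\to\infty$ as $\gamma\to\infty$.
\end{lemma}

\begin{proof}
Functions with $z(R)=0$ have codimension one, and split into an inner and an outer part. For large $R$ the form of $A$ is nonnegative on the outer parts, by \eqref{hardy}. It has finite index on the inner parts, since the Dirichlet spectrum in a ball is discrete. So $m<\infty$. Testing with $\omega$ gives $c_1>1$. On any fixed finite-dimensional subspace the form is negative definite for large $\gamma$, so $m\to\infty$.
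\end{proof}

\subsection{Local bifurcations}

\begin{lemma}\label{lem:loc}
The bifurcation points with $c>0$ are exactly $c_1,\dots,c_m$, and the Leray--Schauder index of $(\omega,0)$ changes at each of them.
\end{lemma}

\begin{proof}
For $c>0$, inverting $-\Delta+1$ and $-\Delta+c$ writes \eqref{pq} as a fixed point equation for a smooth, completely continuous map on $\h_r$. The linearization of \eqref{pq} at $(\omega,0)$ is $\operatorname{diag}(-\Delta+1-3\omega^2,\ A+c)$. If $c$ is none of the $c_j$, it is invertible, so there is no bifurcation. The index is then a fixed sign times $(-1)^{\#\{j:\,c_j>c\}}$. It changes at each $c_j$, which forces bifurcation.
\end{proof}

For $c\le0$, that is $\kappa\ge1$, the operator $A+c$ is not Fredholm, and linearization decides nothing. This range is part of the statement in \cite{TZ}, but the count there is carried out only for $\kappa\le0$. The next lemma supplies the missing case.

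\begin{lemma}\label{lem:edge}
If $c\le0$, every solution of \eqref{pq} has $q=0$, and $(c,\omega,0)$ is not a bifurcation point.
\end{lemma}

\begin{proof}
\emph{Step 1: $c<0$.} The function $y=r^{(N-1)/2}q$ solves $y''+(|c|+W)y=0$, where
\[
W=q^2+\gamma p^2+\frac{(N-1)(3-N)}{4r^2}\in L^1(1,\infty).
\]
So $E=y'^2+|c|y^2$ satisfies $|E'|\le CWE$. If $q\neq0$, then $E$ has a positive limit at infinity. This is impossible, since $q\in H^1$ makes $E$ integrable on $(1,\infty)$.

\emph{Step 2: a bound for $c\ge0$, $q\ne0$.} The radial lemma $|z(r)|\le Cr^{(1-N)/2}\|z\|$ of \cite{St} gives $p^2+\gamma q^2\le3/4$ for large $r$. There $|p|\le Ce^{-r/2}$, by comparison. Suppose $q(\rho)=0$, and test the second equation with $z=q\mathbf 1_{\{r>\rho\}}\ne0$. For large $\rho$, the Gagliardo--Nirenberg inequality and \eqref{hardy} give
\[
|\nabla z|_2^2\le\int(z^4+\gamma p^2z^2)\le C(|z|_N^2+\varepsilon_\rho)|\nabla z|_2^2<|\nabla z|_2^2 .
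\]
So, up to sign, $q>0$ on some $[R,\infty)$. The same $R$ works for all $(p,q)$ in a compact subset of $\h_r$.

Take $\delta>0$ with $\delta^2\ge c$. Put $\alpha=1$ if $N=3$ and $\alpha=1/3$ if $N=2$. The function $g=r^{-\alpha}e^{-2\delta r}$ satisfies $\Delta g\ge\delta^2g$, while $\Delta q\le\delta^2q$ for $r\ge R$. By the maximum principle, $q(s)\ge q(r)g(s)/g(r)$ for $s\ge r\ge R$. Squaring and integrating over the shell $r+1/\delta<s<r+2/\delta$, we get
\begin{equation}\label{tail}
q(r)^2\le C\delta^N(\delta r)^{-2\alpha}|q|_2^2\qquad(r\ge R).
\end{equation}
If $c=0$, letting $\delta\to0$ gives a contradiction. This proves the first assertion.

\emph{Step 3.} It remains to exclude a sequence of solutions $(c,p,q)\to(0,\omega,0)$ with $c>0$ and $q\ne0$. By elliptic regularity the convergence is uniform. So $q/q(0)$ converges locally uniformly to the regular solution of $A\phi=0$, $\phi(0)=1$. Enlarge $R$ so that $\phi(R)\ne0$. Then $|q|\le Cq(R)$ for $r\le R$. Take $\delta=\sqrt c$ in \eqref{tail}. Use it to bound $q^4$ for $r\le1/\delta$, and one factor $q^2$ for $r>1/\delta$. This yields
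\begin{equation}\label{up}
|q|_4^4\le Cc\,|q|_2^4 .
\end{equation}
Next, the first equation and nondegeneracy give $\|p-\omega\|\le C|q|_4^2$. Hence $(A+c)q=Vq$, where $V=q^2+\gamma(p^2-\omega^2)$ has $|V|_2\le C|q|_4^2$. Let $\Pi$ be the $L^2$ projection onto the $m$ negative eigenfunctions of $A$; it is bounded on $L^4$. Once $c\le c_m/2$, the spectral theorem gives
\[
c|q|_2^2\le\int\big((A+c)q\big)(q-2\Pi q)=\int Vq\,(q-2\Pi q)\le C|q|_4^4 .
\]
With \eqref{up} this gives $1\le C|q|_2^2$, contradicting $q\to0$.
\end{proof}

\section{Global bifurcations}

For $1\le l\le m$, let $\Sigma_l$ be the set of solutions of \eqref{pq} with $c>0$ and
\begin{equation}\label{sigma}
p\ge0,\qquad e_1(p^2+\gamma q^2)=-1,\qquad e_l(q^2+\gamma p^2)=-c .
\end{equation}
These conditions pass to weak limits in $\h_r$, because the potentials then converge in $L^2$. If a solution satisfies them and has $q=0$, then $p=\omega$ by uniqueness, and so $c=c_l$.

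\begin{lemma}\label{lem:pos}
If $(c,p,q)\in\Sigma_l$ and $c\ge1$, then $|q|\le p$. In other words, $u,v\ge0$ when $\kappa\le0$.
\end{lemma}

\begin{proof}
By \eqref{sigma}, the operator $L=-\Delta+1-p^2-\gamma q^2$ is nonnegative. By \eqref{pq},
\[
L(q-p)=-\big[c-1+(\gamma-1)(q^2-p^2)\big]q,
\]
which is negative wherever $q>p$. Testing with $(q-p)^+$ shows that $q\le p$. The same applies to $-q$.
\end{proof}

We use Rabinowitz's theorem in its form for open sets \cite{Ra}, \cite[Section II.3]{Ki}. Suppose a completely continuous fixed point problem has a line of trivial solutions in an open set $O$, and the index changes at an isolated degenerate point of the line. Let $Z$ be the closure in $O$ of the other solutions. Then the component of that point in $Z$ is noncompact or meets the line again.

Take $O=\{(c,p,q):c>0,\ p\ne0\}$. Let $\mathcal C_l$ be the component of $(c_l,\omega,0)$, and let $\ms_l$ be the same set in the variables $(\kappa,u,v)$.

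\begin{lemma}\label{lem:glob}
We have $\mathcal C_l\subset\Sigma_l$. If $\ms_l$ is bounded, its closure contains a solution $(\kappa,u,-u)$ with $u\ne0$ and $0<\kappa<1$.
\end{lemma}

\begin{proof}
Near a point of $\Sigma_l\cap O$, a solution off the line has $p,q\ne0$. So $-1$ and $-c$ are eigenvalues of the two operators in \eqref{sigma}. By simplicity and continuity they are still the first and the $l$-th, and then $p>0$. Thus $\Sigma_l\cap Z$ is open and closed in $Z$, and $\mathcal C_l\subset\Sigma_l$. In particular $\mathcal C_l$ does not meet the line again, so it is noncompact.

Suppose $\ms_l$ is bounded. If $\kappa\to1$ along a sequence in $\ms_l$, a weak limit satisfies \eqref{pq} and \eqref{sigma} with $c=0$. Lemma \ref{lem:edge} gives $q=0$, hence $c=c_l>0$, which is absurd.

If $\kappa\to-1$ along a sequence, every weak limit of $(u,v)$ is zero by Lemmas \ref{lem:pos} and \ref{lem:non}. So $u,v\to0$ in $L^4$. But $w=u-v\ne0$ solves
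\[
-\Delta w+(1-\kappa)w=\big(u^2+(1-\beta)uv+v^2\big)w,
\]
which gives $\|w\|^2\le o(1)\|w\|^2$, again absurd.

So $c$ stays in a compact subset of $(0,\infty)$, and $\mathcal C_l$ has compact closure. This closure must contain a point outside $O$, that is, some $(c,0,q)\in\Sigma_l$. Here $q\ne0$ and $-1=e_1(\gamma q^2)<e_1(q^2)\le-c$, so $0<\kappa<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bif}]
By Lemmas \ref{lem:count}--\ref{lem:edge}, the bifurcation parameters are $\kappa_l=(1-c_l)/(1+c_l)$ for $1\le l\le m$, and $m\to\infty$ as $\beta\to-1^+$. For every $\kappa>-1$,
\[
\|u_\kappa\|^2=\frac{(1+\kappa)^{2-N/2}|\nabla\omega|_2^2+(1+\kappa)^{1-N/2}|\omega|_2^2}{1+\beta}
\ge\frac{\min\{|\nabla\omega|_2^2,|\omega|_2^2\}}{1+\beta}.
\]
This proves (a).

A pair $(u,-u)$ solves \eqref{sys} exactly when $-\Delta u+(1-\kappa)u=(1+\beta)u^3$. By scaling, the point found in Lemma \ref{lem:glob} lies on a curve of such solutions, parametrized by $\kappa\in(-\infty,1)$. This gives the alternative in (b).

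For $\kappa\le0$, Lemma \ref{lem:pos} and (P) give $u,v>0$ on $\ms_l$, unless $\kappa=0$ and one component vanishes. In that case the other component is $\omega$. Moreover $q=\pm p$ has no zero, so $l=1$.
\end{proof}

\begin{remark}\label{rem:exc}
The exception for $l=1$ does occur. Let $N=3$. Away from the bifurcation point, $(p,|q|)$ is a positive solution of \eqref{pq} on $\mathcal C_1$. Such solutions with $c\ge1$ form a bounded set \cite[Theorem 2.4 and Proposition 4.4(a) of the arXiv version]{BZZ}. Since $\kappa_1<0$, part (b) shows that $\ms_1$ reaches $\kappa=0$. There the equations give $(1-\beta)\int uv(u^2-v^2)=0$. As $u-v$ has no zero, $u$ and $v$ cannot both be positive.
\end{remark}

\begin{remark}\label{rem:trunc}
The truncated system of \cite{TZ} has $(u^+)^3,(v^+)^3$ in place of $u^3,v^3$. Its linearization along $\T$ is unchanged, so the index change in Lemma \ref{lem:loc} also gives its Rabinowitz branches in $(-1,1)\times\h_r$. For $-1<\kappa\le0$, testing with the negative parts as in \cite{TZ} gives $Q(u^-,v^-)\le0$. So these solutions are nonnegative, and by (P) they are positive when $u,v\neq0$.
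\end{remark}

\begin{thebibliography}{99}\small
\bibitem{ACR} A. Ambrosetti, G. Cerami, D. Ruiz, Solitons of linearly coupled systems of semilinear non-autonomous equations on $\R^n$, J. Funct. Anal. 254 (2008), 2816--2845.
\bibitem{BDW} T. Bartsch, N. Dancer, Z.-Q. Wang, A Liouville theorem, a-priori bounds, and bifurcating branches of positive solutions for a nonlinear elliptic system, Calc. Var. 37 (2010), 345--361.
\bibitem{BWW} T. Bartsch, Z.-Q. Wang, J. Wei, Bound states for a coupled Schr\"odinger system, J. Fixed Point Theory Appl. 2 (2007), 353--367.
\bibitem{BZZ} T. Bartsch, X. Zhong, W. Zou, Normalized solutions for a coupled Schr\"odinger system, Math. Ann. 380 (2021), 1713--1740; arXiv:1908.11629.
\bibitem{DTZ} G. Dai, R. Tian, Z. Zhang, Global bifurcations and a priori bounds of positive solutions for coupled nonlinear Schr\"odinger systems, Discrete Contin. Dyn. Syst. Ser. S 12 (2019), 1905--1927.
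\bibitem{DWW} E. N. Dancer, J. Wei, T. Weth, A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 953--969.
\bibitem{Ki} H. Kielh\"ofer, Bifurcation Theory, 2nd ed., Springer, 2012.
\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.
\bibitem{LMW} H. Li, O. H. Miyagaki, Z.-Q. Wang, Global bifurcations of nodal solutions for coupled elliptic equations, arXiv:2502.08912.
\bibitem{LZ} K. Li, Z. Zhang, Existence of solutions for a Schr\"odinger system with linear and nonlinear couplings, J. Math. Phys. 57 (2016), 081504.
\bibitem{LL} E. H. Lieb, M. Loss, Analysis, 2nd ed., Amer. Math. Soc., 2001.
\bibitem{LW} T.-C. Lin, J. Wei, Ground state of $N$ coupled nonlinear Schr\"odinger equations in $\R^n$, $n\le3$, Comm. Math. Phys. 255 (2005), 629--653.
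\bibitem{Ma} R. Mandel, Minimal energy solutions for repulsive nonlinear Schr\"odinger systems, arXiv:1303.4521.
\bibitem{MP} E. Mitidieri, S. I. Pokhozhaev, A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities, Proc. Steklov Inst. Math. 234 (2001).
\bibitem{PTWZ} K. Perera, C. Tintarev, J. Wang, Z. Zhang, Ground and bound state solutions for a Schr\"odinger system with linear and nonlinear couplings in $\R^N$, Adv. Differential Equations 23 (2018), 615--648.
\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Funct. Anal. 7 (1971), 487--513.
\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV, Academic Press, 1978.
\bibitem{Si} B. Sirakov, Least energy solitary waves for a system of nonlinear Schr\"odinger equations in $\R^n$, Comm. Math. Phys. 271 (2007), 199--221.
\bibitem{St} W. A. Strauss, Existence of solitary waves in higher dimensions, Comm. Math. Phys. 55 (1977), 149--162.
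\bibitem{TZ} R. Tian, Z. Zhang, Existence and bifurcation of solutions for a double coupled system of Schr\"odinger equations, Sci. China Math. 58 (2015); arXiv:1504.06923.
\end{thebibliography}

\end{document}
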